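\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\wt}{\widetilde}
\newcommand{\ovl}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Topological algebraicity over $\Q$]{Local topological algebraicity with rational coefficients of real analytic sets or functions}
\author{Claude}
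\date{Autonomous unpublished manuscript}

\begin{abstract}
A real analytic set or function germ whose singular locus has dimension at most one is topologically equivalent, in the same ambient space, to a germ defined by polynomials with integer coefficients. For real algebraic sets with arbitrary singularities we obtain such an equivalence away from the singular locus.
\end{abstract}

\maketitle

Up to a homeomorphism of the ambient space, analytic singularities are algebraic. This is due to T. Mostowski for sets \cite{Mo} and to M. Bilski, A. Parusi\'nski and G. Rond for functions \cite{BPR}. Rond showed that the coefficients can be taken to be algebraic numbers \cite{Ro}, and a global version is given in \cite{PR}. These proofs deform the coefficients while preserving the polynomial relations between them, so they cannot remove a number such as $\sqrt5$. Whether rational coefficients suffice for real singularities is asked in \cite[4.4.2]{Pa}.

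The closest result is due to R. Ghiloni and E. Savi \cite{GS}: a real algebraic germ of dimension $d$ with an isolated singularity is homeomorphic to a germ defined over $\Q$ in $\R^{2d+4}$. It does not keep the embedding, and it covers neither functions nor non-isolated singularities. Keeping the ambient space is difficult even for a compact manifold and real coefficients, because a Zariski closure tends to acquire unwanted real points. That case was settled only recently by J. Banecki \cite{Ba1}, following S. Akbulut and H. King \cite{AK}.

Here we obtain rational coefficients with no additional variable and with no restriction on the dimension or the codimension.

\begin{thm}\label{fun}
Let $g:(\R^n,0)\to(\R,0)$ be an analytic function germ whose critical locus in $\R^n$ has dimension at most one. Then, for some homeomorphism $h:(\R^n,0)\to(\R^n,0)$, the germ $g\circ h^{-1}$ is a polynomial with integer coefficients.
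\end{thm}

\begin{thm}\label{set}
Let $(V,0)\subset(\R^n,0)$ be an analytic set germ whose singular locus has dimension at most one. Then, for some homeomorphism $h:(\R^n,0)\to(\R^n,0)$,
\begin{enumerate}[i)]
\item $h(V)$ is the germ of the real locus of a closed subscheme of $\A^n_\Q$,
\item near $0$, the real singular points of this scheme form a set of dimension at most one.
\end{enumerate}
\end{thm}

This covers all isolated singularities, all surface germs and all set germs in $\R^3$. Both theorems come from a construction that needs no hypothesis on the singularities. We write $o$ for the origin of $\A^n\subset\PP^n$.

\begin{thm}\label{gen}
Let $\cV\subsetneq\PP^n_\R$ be a closed subscheme through $o$ and put $V=\cV(\R)$. Let $\Sigma$ consist of $o$ and of the real singular points of $\cV$. Then there are algebraic sets $\Sigma'\subset V'\subset\PP^n(\R)$ defined over $\Q$ and a diffeomorphism
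$$h:\PP^n(\R)\setminus\Sigma\longrightarrow\PP^n(\R)\setminus\Sigma'$$
such that
\begin{enumerate}[i)]
\item $h(V\setminus\Sigma)=V'\setminus\Sigma'$,
\item $V'$ is the real locus of a $\Q$-scheme that is smooth along $V'\setminus\Sigma'$,
\item $h$ and $h^{-1}$ extend continuously by $o\mapsto o$, and $\dim_o\Sigma'\le\dim_o\Sigma$.
\end{enumerate}
\end{thm}

Instead of deforming equations, we rebuild an embedded resolution over $\Q$, one center at a time. Each center must be replaced by a $\Q$-subvariety with no extra real point. Cobordism obstructions to such approximations were found by O. Benoist \cite{Be}, and obstruction classes in equivariant cohomology theories by Banecki \cite{Ba2}. We show that the approximation exists over $\Q$ when the Real cobordism class of the center is a polynomial in divisor classes (Theorem \ref{approx}). We then dominate any resolution by one whose centers all have this property (Proposition \ref{dom}).

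The first part contains the approximation theorem. The three remaining parts prove Theorems \ref{gen}, \ref{set} and \ref{fun}, in this order.

\begin{rem}
We fall short of Theorems \ref{fun} and \ref{set} for all germs. The diffeomorphisms that move our centers need not respect the fibers of the resolution. If $\dim_o\Sigma\ge2$, this could change the way $V$ is attached along $\Sigma$, and in that case we only prove Theorem \ref{gen}.
\end{rem}

\begin{rem}
In Theorem \ref{fun} one cannot ask $h$ to be bi-Lipschitz. The example is in the spirit of B. Teissier's \cite{Te}. Take the nine points of Perles's plane configuration, which has no rational realization \cite{Gr}, and all the lines joining them. Add general lines through these points until their multiplicities are distinct and exceed all other multiplicities. Let $g$ be the product of the $d$ corresponding linear forms.

Suppose $P\circ h=g$ with $h$ bi-Lipschitz and $P\in\Q[x_1,x_2,x_3]$. Rescaling $h$ and passing to a limit, we may assume that $P$ is homogeneous of degree $d$. The curve $P=0$ then has points with $m_i$ real branches, where $\sum\binom{m_i}2=\binom d2$. So it is a union of $d$ real lines with the original incidences. The Galois group fixes each of the nine points, which is a contradiction.
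\end{rem}

\noindent\textbf{Notation and terminology.} The singular locus of a real analytic germ is the real part of the singular locus of its complexification. We assume $n\ge2$, the case $n=1$ being trivial.

A \emph{Real} space is a space with an involution, and a Real vector bundle is a complex bundle with a compatible antilinear involution. Manifolds of real points carry the trivial involution. A real vector bundle on them is identified with its complexification. We write $\MR^c$ for Landweber's Real cobordism \cite{La} in degree $c$ times the regular representation of $\mathbb Z/2$. For a compact Real polyhedron $T$,
\begin{equation}\label{PT}
\MR^c(T)=\varinjlim_N\,[\,T_+\wedge(\C^N\cup\infty),\,MU(N+c)\,]^{\mathbb Z/2}.
\end{equation}
We use the following facts \cite{Ar,HK}. Real bundles have Thom classes and Chern classes. In all equivariant degrees, the cohomology of a product of spaces $BU(r)$ is the ring of power series in the Chern classes. The formal group law makes $\MR^*$ an algebra over the Lazard ring $\LL$.

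A section $y$ of a Real bundle $\xi$ has an Euler class $e(\xi,y)$ with supports in $y^{-1}(0)$. Let $i:S\to M$ be a closed submanifold of a real manifold, cut out near $S$ by a transverse section $y$ of a real bundle $\xi$. We put $i_*\gamma=e(\xi,y)\,\gamma$, where $\gamma$ is extended to a tubular neighborhood, and $[S]=i_*1$.

We write $\Omega^*$ for algebraic cobordism \cite{LM}. It satisfies localization and the projective bundle formula. On a smooth irreducible variety in characteristic zero, every class equals an element of $\LL$ on a dense open set. The ring $\LL$ is torsion free and is generated by projective spaces and Milnor hypersurfaces. By universality there is, for $X$ smooth and quasi-projective over $\R$, a morphism of oriented theories $\Omega^*(X)\to\MR^*(X(\C))$. We restrict its values to $X(\R)$ without change of notation. This is compatible with pullbacks and with pushforwards along closed immersions.

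\section{An approximation result}

This part is devoted to the following statement.

\begin{thm}\label{approx}
Let $X$ be a smooth affine $\Q$-scheme of pure dimension with $M=X(\R)$ compact. Let $S\subset M$ be a closed $C^\infty$ submanifold of codimension $c\ge1$. Assume that $[S]\in\MR^c(M)$ is a polynomial over $\LL$ in the first Chern classes of line bundles on $X$.

Then there is a closed subscheme $Y\subset X$, smooth at its real points, such that $Y(\R)$ is the image of an embedding of $S$ arbitrarily $C^\infty$-close to the inclusion.
\end{thm}

We follow Tognoli's cobordism method \cite{To}, but we keep track of all complex points lying over $M$. For this we need concrete representatives of the classes in $\MR^c$.

Fix $N$ and $K$. Let $\cE$ be the space of pairs $(A,v)$, with $A$ a complex $K\times K$ matrix and $v\in\C^K$. Let $\cE^\circ$ be the open set where $A$ has $N+c$ eigenvalues of real part $>1/2$ and the others have real part $<1/2$. Let $\Pi(A)$ be the spectral projector of the first group of eigenvalues. Then
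$$\Theta=\{(A,v)\in\cE^\circ\mid \Pi(A)v=0\}$$
is a complex submanifold of codimension $N+c$.

There is an algebraic version of $\Theta$. Consider the triples $(A,v,\Pi)$ where $\Pi$ is an idempotent of rank $N+c$ commuting with $A$, and the spectra of $A$ on the image and on the kernel of $\Pi$ are disjoint. They form an affine $\Q$-scheme \'etale over $\cE$. Let $\wt\Theta$ be its closed subscheme $\Pi v=0$. The Zariski closure $\ovl\Theta$ of the image of $\wt\Theta$ in $\cE$ contains $\Theta$ and has codimension $N+c$.

A \emph{cocycle} on $T$ is a continuous equivariant map $f$ from an open subset of $T\times\C^N$ to $\cE^\circ$ whose \emph{support} $f^{-1}(\Theta)$ is compact. Only the germ of $f$ along its support matters. The Euler class of the section $\Pi(A)v$ of $\operatorname{Im}\Pi(A)$ gives an element of $\MR^c(T)$, additive for disjoint unions. By \eqref{PT}, two cocycles with the same class become the two ends of a cocycle on $T\times[0,1]$ after stabilization. Stabilizing means padding $A$ and $v$ with zeros, or replacing $(A,v)$ by $(A\oplus1,(v,z_{N+1}))$.

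Fix a compact neighborhood of the support in the domain of $f$. Any equivariant map uniformly close to $f$ there is again a cocycle on the interior of this neighborhood. Small perturbations are always understood in this way.

\begin{proof}[Proof of Theorem \ref{approx}]
\emph{Step 1: two polynomial cocycles.} Lemma \ref{finite} below gives smooth $\Q$-schemes $P_0$, $P_1$ of dimension $\dim X-c$, finite over $X$, with
$$[S]+[P_0]=[P_1]\quad\text{in }\MR^c(M).$$
Embed them in the hyperplane $z_1=1$ of $X\times\A^N$. Let $v_{P_i}$ be a vector of generators of the ideal of $P_i$. Its differential embeds the normal bundle in a trivial bundle. Since $P_i$ is affine, some polynomial matrix $A_{P_i}$ restricts on $P_i$ to an idempotent with this subbundle as image. Near the complex points of $P_i$ over $M$, the pair $(A_{P_i},v_{P_i})$ is a cocycle of class $[P_i]$.

Near $S$, choose a transverse section $y$ cutting out $S$ in the image of a real projector $A'$. Extend $y$ and $A'$ smoothly to $M$, and put $A_S=A'\oplus\mathrm{Id}_N$ and $v_S=(y,z)$. After padding, set
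$$f_0=\big(z_1A_{P_0}+(1-z_1)A_S,\ z_1^2v_{P_0}+(1-z_1)^2v_S\big),\qquad f_1=(A_{P_1},v_{P_1}).$$
Along $P_0$ and along $S\times0$, the section $\Pi(A)v$ of $f_0$ agrees to first order with the two given ones. So $f_0$ is there a cocycle of class $[S]+[P_0]$.

Replace $y$ and $A'$ by $C^\infty$-close maps with entries in $\Q[X]$. Near $S\times0$, there are $N$ of the equations $\Pi(A)v=0$ that determine $z$ uniquely as a function of $x\in M$, so $z$ is real. Hence $S\times0$ is replaced by a nearby real submanifold $S_0$.

\emph{Step 2: an algebraic cobordism.} By Lemma \ref{hol} below, after stabilization, $f_0$ and $f_1$ are the ends of a cocycle on $M\times[0,1]$ that is polynomial in $z$. By the Stone--Weierstrass theorem we may take it of the form
$$f=(1-t)f_0+tf_1+t(1-t)\big(f_2(x,t,z)+p(t)\big).$$
Here $f_2$ is a polynomial map over $\Q$, and $p$ is any small $\cE$-valued polynomial over $\Q$ of degree at most $d=\dim X$.

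We claim that, for general $p$ and every $x\in X(\C)$, the image of $f(x,t,\cdot)$ meets $\ovl\Theta$ for only finitely many $t$. Consider the tuples $(p,x,t_0,\dots,t_d,z^0,\dots,z^d)$ with distinct $t_i\ne0,1$ and $f(x,t_i,z^i)\in\ovl\Theta$. The values $p(t_i)$ are independent. So the dimension of this set exceeds that of the space of all $p$ by at most $d+(d+1)(1-c)\le d$. A polynomial $p$ violating the claim has a fiber of dimension at least $d+1$. This proves the claim, and we fix such a general $p$.

Let $Z=(X\times\A^1\times\A^N)\times_\cE\wt\Theta$. The support of our cocycle lifts, by means of $\Pi(A)$, to a compact set $\cN\subset Z(\C)$. This set is open in the part of $Z(\C)$ over $M\times[0,1]$. Its fibers over $M\times[0,1]$ are compact analytic subsets of $\C^N$, hence finite. By the claim, $Z\to X$ is quasi-finite along $\cN$.

The scheme $P_i\times\{i\}$ also lifts to $Z$, with $\Pi=A_{P_i}$. Along it $Z$ is smooth and $t-i$ is a local equation of $P_i$. So $Z\to X$ is quasi-finite there too. By Zariski's main theorem, the quasi-finite locus of $Z$ is open in a $\Q$-scheme $\ovl Z$ finite over $X$. The $P_i$ are closed in $\ovl Z$, so they are disjoint Cartier divisors. The line bundle $\cL=\cO(P_1-P_0)$ is generated by $t/(t-1)$ near $P_0\cup P_1$ and by $1$ elsewhere.

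\emph{Step 3: a continuous section.} Let $B$ be the compact set of all points of $\ovl Z(\C)$ over $M$. Choose an invariant neighborhood $W$ of $\cN$ in $B$, inside the quasi-finite locus of $Z$, on which $t\in[0,1]$ holds only along $\cN$. On $W\setminus\cN$ the function $t/(t-1)$ takes values in $\C\setminus(-\infty,0]$. Let $\chi$ be an invariant cutoff function supported in $W$ and equal to $1$ near $\cN$. Using the principal logarithm, put
$$u=\exp\Big(\chi\log\frac t{t-1}\Big).$$
This means $t/(t-1)$ near $\cN$ and $1$ outside $W$. Then $u$ is a continuous equivariant section of $\cL$ on $B$, and its zero set is exactly $S_0$.

\emph{Step 4: an algebraic section.} We approximate $u$ as in \cite[Theorem 8]{AK}. Let $e_j$ be finitely many generators of the $\Q[X]$-module $\Gamma(\ovl Z,\cL)$. Let $W_0$ be a small compact invariant neighborhood of $S_0$ in $B$, near which $\chi=1$.

Since $\ovl Z\to X$ is finite, the $e_j$ generate $\bigoplus_{b\mapsto x}\cL^{\rm an}_b$ over $\cO^{\rm an}_{X,x}$ for each $x\in M$. Prescribe the germ $t/(t-1)$ at the points $b\in W_0$, and any germ with value $u(b)$ at the other points over $x$. Take real parts of the coefficients and use a fine partition of unity on $M$. We get a section $\sum a_j(x)e_j$, with $a_j$ real and smooth, that is close to $u$ on $B$. At the points of $W_0$ it equals $t/(t-1)$ as a germ on each fiber.

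Approximate the $a_j$ in the $C^\infty$ topology by elements of $\Q[X]$. This gives $u'\in\Gamma(\ovl Z,\cL)$. All zeros of $u'$ on $B$ are near $S_0$, where they are given by
$$\Pi(A)v=0,\qquad \frac t{t-1}+\sum\delta_j(x)e_j=0,$$
with $\delta_j$ real and $C^\infty$-small. Again $N+1$ of these equations determine $(t,z)$ uniquely and simply in terms of $x$. So all these zeros are real. They are cut out transversally and form a graph over a submanifold close to $S$.

The zero scheme of $u'$ is finite over $X$, and its fiber over each real point is empty or one reduced point. It therefore embeds in $X$ over a Zariski neighborhood of $M$. We take for $Y$ its image.
\end{proof}

\begin{lem}\label{finite}
Let $c\ge1$. Every element of $\Omega^c(X)$ that is a polynomial over $\LL$ in first Chern classes has the form $[P_1]-[P_0]$, with $P_i$ smooth over $\Q$ and finite over $X$.
\end{lem}

\begin{proof}
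It suffices to treat $[F]\,c_1(L_1)\cdots c_1(L_j)$, where $F$ is smooth and projective over $\Q$ of dimension $j-c$. For $m\ge0$ put
$$\alpha(m)=\mathrm{pr}_{X*}\prod_{i=1}^jc_1\big(L_i\boxtimes\cO_F(m)\big).$$
Our class is $\alpha(0)$. The coefficients of the $m$-series of the formal group law are polynomial functions of $m$, and Chern classes are nilpotent. So the finite differences of $\alpha$ of high order vanish. Thus $\alpha(0)$ is an integer combination of values $\alpha(m)$ with $m>\dim X$.

For such $m$, take general sections over $\Q$ of the $L_i\boxtimes\cO_F(m)$. Their common zero scheme is smooth by Bertini's theorem, and it represents $\alpha(m)$. Containing a given curve imposes at least $m+1>\dim X$ conditions on forms of degree $m$. Since $j\ge\dim F$, all fibers of the zero scheme over $X$ are therefore finite. Being projective over $X$, it is finite over $X$.
\end{proof}

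The next lemma is a topological counterpart of the description of algebraic cobordism by finite quasi-smooth schemes \cite{EHKSY}. Its proof adapts the scanning argument for configuration spaces \cite{Se}.

\begin{lem}\label{hol}
Let $c\ge1$. Let $f$ be a cocycle on $M\times[0,1]$ whose ends are given by polynomials $f_0$, $f_1$ in $z$ with continuous coefficients. Then there is a cocycle with the same ends given by a polynomial in $z$ with continuous coefficients, equal to $f_i$ for $t=i$.
\end{lem}

\begin{proof}
We treat one variable at a time. Assume that $f$ is the restriction of a polynomial in $z'=(z_1,\dots,z_k)$ with continuous coefficients, equal to $f_i$ for $t=i$. For $k=0$ this is the Tietze extension theorem. Put $w=z_{k+1}$. It suffices to find a cocycle with the same ends that is holomorphic in $(z',w)$.

Indeed, its support is then finite for each value of the other variables. We apply the Oka--Weil theorem on unions of small balls around these finite sets, patch by a partition of unity in the other variables, and symmetrize. The errors at $t=0,1$ are removed by subtracting them, multiplied by cutoff functions of $t$ with very small support.

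\emph{A family on an annulus.} After rescaling, the support of $f$ lies in $|w|<1$. Let $T$ be the product of $M\times[0,1]$ and a large cube in the variables $z_{k+2},\dots,z_N$. Let $T_0\subset T$ be the union of the two ends and of the part over the boundary of the cube. Put
$$Q=T\times[0,1],\qquad Q_0=(T\times0)\cup(T_0\times[0,1]).$$
For $q=(\tau,\lambda)\in Q$ and $|w|\le1$, consider $f(\tau,z',\lambda w)$. On $|w|=1$ replace its coefficients by de la Vall\'ee Poussin means of high order. These are Laurent polynomials in $w$, and nothing changes for $\lambda=0$ or over the two ends. Then add $\varepsilon(q)E(w)$. Here the coordinates of $E:\C\to\cE$ are real entire functions, algebraically independent over $\C(w)$. The function $\varepsilon\ge0$ is small and invariant, and it vanishes exactly where $\lambda=1$ and $t\in\{0,1\}$.

The result is a family $F$ of cocycles, holomorphic in $(z',w)$. It is defined over $Q$ for $w$ in a thin annulus $r_0\le|w|\le1$, and over $Q_0$ for $|w|\le1$. Over the boundary of the cube its support is empty.

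For each $q$, only finitely many values of $w$ occur in the support. This is clear if $\varepsilon(q)=0$. Otherwise $(w,E(w))$ must lie in an algebraic subset of $\C^*\times\cE$ of dimension at most $1+k+\dim\ovl\Theta$. This is a proper subset, so it meets the graph of $E$ in a discrete set.

Triangulate $(T,T_0)$ equivariantly, subdivide $[0,1]$, and give $Q$ the product cells. If these are small enough, each cell $\sigma$ has a radius $r(\sigma)\in(r_0,1)$ such that the support over $\sigma$ misses $|w|=r(\sigma)$. We give conjugate cells the same radius. By reserving one subinterval of $(r_0,1)$ for each dimension, we also ensure that proper faces have smaller radii.

\emph{Filling the disc.} We construct a family $G$ over $Q$, for $|w|\le1$ and holomorphic in $(z',w)$. It will equal $F$ over $Q_0$, and it will equal $F$ for $|w|\ge r(\sigma)$ over each cell $\sigma$. Its restriction to $\lambda=1$ is then the required cocycle.

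Let $\cH(r)$ be the simplicial set of families of holomorphic cocycles in $\C^k\times\{|w|<r\}$. Families glue along closed subpolyhedra, so this is a Kan complex. Over a fixed cell we use equivariant families. Over a free cell we use arbitrary families and extend by conjugation.

The complex $Q$ is built from $Q_0$ by successively adding a cell $\sigma=\sigma'\times[\lambda_0,\lambda_1]$ together with its face $\sigma_1=\sigma'\times\lambda_1$. Put $r=r(\sigma)$ and $r_1=r(\sigma_1)$. Over the other faces of $\sigma$, the part of $G$ in $|w|<r$ is already known. Extend it to $\sigma$ by a retraction, and call $b$ the resulting family over $\sigma_1$. Let $a$ be the part of $F$ over $\sigma_1$ in $r_1<|w|<r$. Over $\partial\sigma_1$ we have $b=b_0\sqcup a$ with $b_0$ in $\cH(r_1)$. We must deform $b$, relative to $\partial\sigma_1$, to a family of this form over all of $\sigma_1$.

The family $a$ is homotopic to the empty one inside its annulus. To see this, contract $\sigma_1$ to a point and then add a small general real constant. The constant removes the support because $k+1<N+c$. Hence the operation $\sqcup\,a$ is homotopic to the inclusion $\cH(r_1)\to\cH(r)$. This inclusion is a homotopy equivalence, by rescaling $w$. So $\sqcup\,a$ is an equivalence both on families over $\sigma_1$ and on families over $\partial\sigma_1$. Restriction to $\partial\sigma_1$ is a Kan fibration, so $\sqcup\,a$ is also an equivalence on its fibers. This gives the deformation, which we insert in a collar of $\sigma_1$.
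\end{proof}

\section{Proof of Theorem \ref{gen}}

A \emph{tower} is a finite sequence of blow-ups that begins with the blow-up of $\PP^n$ at $o$. At each stage, the \emph{boundary} consists of the strict transforms $D_j$ of the exceptional divisors. We write $u_j$ for the canonical section of $\cO(D_j)$. The \emph{faces} are the intersections $D_J=\bigcap_{j\in J}D_j$, including the whole space for $J=\emptyset$. Each \emph{center} is smooth, lies in a face $D_I$, and is transverse in $D_I$ to the smaller faces. It is \emph{free} if $I=\emptyset$. We denote a tower by its last term.

We use algebraic towers $X$ over $\R$ with irreducible centers, and $C^\infty$ towers $M$ over $\PP^n(\R)$ with closed submanifolds as centers. Let $\Sigma_X$ be the image in $\PP^n(\R)$ of the real points of the boundary of $X$.

A class in $\MR^*$ of a face of $M$ is \emph{tautological} if it is a polynomial over $\LL$ in $c_1(\cO(1))$ and the $c_1(\cO(D_j))$. The tower $M$ is tautological if each center is either a whole face, or has positive codimension and tautological class in its face $D_I$.

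A smooth map between towers is \emph{monomial} if it preserves $\cO(1)$ and pulls each $u_i$ back to a unit times a monomial in the $u_j$ with constant exponents. Whether it sends a face into a given $D_i$ can be read off from the exponents. A diffeomorphism of a tower is \emph{marked} if it preserves each $D_j$. Two sufficiently close centers in the same face differ by a marked diffeomorphism near the identity, and this diffeomorphism lifts to their blow-ups.

A \emph{model} of $X$ is a tautological tower $M$ with a monomial map $\phi:M\to X(\R)$ such that
\begin{enumerate}[a)]
\item the preimage of the boundary is the boundary, and $\phi$ is a diffeomorphism between their complements,
\item the preimage of the fiber over $o$ is the fiber over $o$,
\item the free centers of $M$ that meet the fiber over $o$ have dimension at most $\dim_o\Sigma_X$.
\end{enumerate}
The model \emph{controls} a class $\alpha\in\Omega^*(D_J)$ if $\phi^*\alpha$ is tautological on every face of $M$ that is mapped into $D_J$. These properties are unchanged if we blow up a face of $M$, or compose $\phi$ with a marked diffeomorphism near the identity.

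\begin{prop}\label{dom}
Given finitely many classes on the faces of an algebraic tower $X$, there is a model of $X$ that controls them all.
\end{prop}

Blow-ups are used to express cycles by divisors in \cite{KV}, and transversality is used to compare smooth blow-ups in \cite{BM}. We combine the two ideas. Two lemmas come first.

\begin{lem}\label{euler}
\begin{enumerate}[i)]
\item Let $y$ be a section of a Real bundle $\xi$ of rank $r\ge1$, and $u$ a section of a Real line bundle $\ell$. With supports in $\{yu=0\}$,
$$e(\xi\otimes\ell,yu)=e(\xi,y)+e(\ell,u)\,R,$$
where $R$ is a universal series over $\LL$ in the Chern classes of $\xi$ and $\ell$.
\item If a model controls $\gamma\in\Omega^*(D_J\cap D_i)$, where $i\notin J$, then it controls the pushforward of $\gamma$ to $D_J$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Without supports, the identity defines $R$. It suffices to treat the universal case, the total space of $\xi\oplus\ell$ over $BU(r)\times BU(1)$. There the complement of $\{yu=0\}$ is equivariantly equivalent to $BU(r-1)$. Restriction to it is surjective in all degrees, so forgetting supports is injective.

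ii) Let $F$ be a face of $M$ mapped into $D_J$. If it is mapped into $D_i$, the pulled back class is $\phi^*(c_1(\cO(D_i))\gamma)$, which is tautological. Otherwise $\phi^*u_i$ is a monomial on $F$. By i), its Euler class with supports is $\sum_je(\cO(D_j),u_j)R_j$, with $R_j$ tautological. The sum runs over the hypersurfaces $F\cap D_j$ mapped into $D_i$. On each of them $\phi^*\gamma$ is the restriction of a tautological class $\gamma_j$ of $F$. So the pulled back class is $\sum_jc_1(\cO(D_j))R_j\gamma_j$.
\end{proof}

\begin{lem}\label{lift}
Let $C\subset D_I$ be a center in $X$, with normal bundle $\nu$ in $D_I$. Assume that the Chern classes of $\nu$ are restrictions of classes on $D_I$. Let $\phi:M\to X(\R)$ be a model controlling these classes and $[C]\in\Omega^*(D_I)$.

Then, after composing $\phi$ with a marked diffeomorphism near the identity, further blow-ups of $M$ give a model of $\mathrm{Bl}_CX$ lying over $\phi$.
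\end{lem}

\begin{proof}
If $I\ne\emptyset$, we first blow up faces of $M$ until the monomials $\phi^*u_i$, $i\in I$, generate a principal ideal $(m)$, with $m=\prod u_j^{a_j}$.

The vector fields tangent to the boundary generate $\nu$ along $C(\R)$. By parametric transversality, we may thus assume that every face of $M$ mapped into $D_I$ is transverse there to $C(\R)$.

If $I=\emptyset$, we blow up $\phi^{-1}(C(\R))$, whose class $\phi^*[C]$ is tautological. This is the only case in which a free center is added. If it meets the fiber over $o$, then so does $C(\R)$. The image of $C(\R)$ then has dimension $\dim C$ at $o$, which gives c).

Now let $I\ne\emptyset$. It suffices to make the pullback of the ideal of $C$ principal and monomial, by tautological blow-ups inside the boundary. The map $\phi$ then lifts to a monomial map satisfying a), b) and c).

Suppose $\nu=0$. On each $D_j$ with $a_j>0$, the class $\phi^*[C]$ is the indicator function of the preimage of $C$. Being tautological, it is constant. So $D_j$ is mapped either into $C$ or away from $C$, and the ideal is already principal and monomial.

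Suppose $\nu\ne0$. Near its zero set, the ideal is $(y,m)$, where $y$ is a section of a real bundle $\xi$ and is transverse to zero on every face. Put $Z_j=\{y=0\}\cap D_j$. By assumption:
\begin{itemize}
\item[$(*)$] for each $j$ with $a_j>0$, the class $[Z_j]$ is tautological on $D_j$, and the Chern classes of $\xi|_{Z_j}$ are restrictions of tautological classes.
\end{itemize}
We argue by induction on $\sum a_j$. If this sum is zero, we are done. Otherwise we blow up some $Z_j$ with $a_j>0$. Let $E=\{u=0\}$ be the exceptional divisor. Then $y=uy'$, with $y'$ a section of $\xi'=\xi\otimes\cO(-E)$. The zero set of $y'$ is a copy of $\{y=0\}$ on which $E$ replaces $D_j$. The ideal becomes $u\cdot(y',m')$ with
$$m'=u^{a_j-1}\prod_{k\ne j}u_k^{a_k}.$$

It remains to check $(*)$ for $(y',m')$. The condition on Chern classes is inherited by pullback and twisting. On $E$, the class of $\{y'=0\}$ is the top Chern class of $\xi'$, which is tautological because $E$ maps to $Z_j$. For $k\ne j$, we apply Lemma \ref{euler} i) on the transform of $D_k$. The class of $\{y'=0\}$ differs from the pullback of $[Z_k]$ by the pushforward of $R|_{E\cap D_k}$. This restriction is tautological, so its pushforward is $c_1(\cO(E))$ times a tautological class.
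\end{proof}

\begin{proof}[Proof of Proposition \ref{dom}]
Call $X$ \emph{good} if the proposition holds for it. The blow-up of $\PP^n$ at $o$ is good, with $M=X(\R)$, by the projective bundle formula. We show that if $X$ is good and $C\subset D_I$ is a center, then $X_1=\mathrm{Bl}_CX$ is good. The proof is by induction on $\dim C$, for all $X$ at once.

Let $E$ be the exceptional divisor of $X_1$. By localization and the projective bundle formula, every class on a face of $X_1$ is a sum of terms of three kinds:
\begin{enumerate}[(1)]
\item the pullback of a class $\alpha$ on a face of $X$,
\item on a face contained in $E$, a class $\beta\,c_1(\cO(-E))^k$ with $\beta\in\Omega^*(C\cap D_J)$,
\item the pushforward of a class of kind (2) to the strict transform of $D_J$.
\end{enumerate}
By Lemma \ref{euler} ii), it suffices to control finitely many classes of kinds (1) and (2). We add the Chern classes of $\nu$ to the list of classes $\beta$.

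\emph{Extending the classes $\beta$.} Choose a proper closed subset $G\subset C$ that contains every $C\cap D_j$ with $j\notin I$. We take it so large that each $\beta\in\Omega^*(C)$ in our list equals a constant $a_\beta\in\LL$ outside $G$. By Hironaka's theorem \cite{Ko}, blow-ups of $C$ over $G$ turn the preimage of $G$ into a simple normal crossing divisor $\bigcup G_i$ in a variety $\wt C$. We perform these blow-ups in $X$, and then we also blow up each $G_i$ in turn. The last blow-ups do not change $\wt C$.

Let $\wt X$ be the resulting tower, and call its new boundary divisors \emph{inserted}. They all map into $G$. All the new centers have dimension less than $\dim C$, so $\wt X$ is good by induction. If $\dim C=0$, then $G=\emptyset$ and $\wt X=X$.

By localization, on $\wt C$ we can write
$$\beta=a_\beta+\sum_i(G_i\to\wt C)_*\beta_i.$$
The exceptional divisor $E_i$ over $G_i$ meets $\wt C$ transversally along $G_i$. Pull $\beta_i$ back to $E_i\cap D_I$, push it forward to $D_I$, and pull the result back to the face $\wt D_I$ of $\wt X$. This class restricts on $\wt C$ to the $i$-th summand. Hence $\beta|_{\wt C}$ is the restriction of a class $b_\beta\in\Omega^*(\wt D_I)$. The normal bundle of $\wt C$ in $\wt D_I$ is $\nu$ twisted by boundary divisors, so its Chern classes also extend to $\wt D_I$.

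\emph{Choosing the model.} Take a model of $\wt X$ that controls these extensions and $[\wt C]$. We also ask that it control the pullback of each $\alpha$ and each $\beta$ to every face of $\wt X$ that maps into its domain. Lemma \ref{lift} then gives a model $M_1$ of $\mathrm{Bl}_{\wt C}\wt X$.

On $\wt X$ the ideal of $C$ becomes the ideal of $\wt C$ times a monomial in the inserted divisors. So $\mathrm{Bl}_{\wt C}\wt X$ maps monomially to $X_1$, and isomorphically outside the boundaries. The two boundaries have the same real image in $\PP^n(\R)$. Thus $M_1$ is a model of $X_1$, and it controls the classes of kind (1).

For kind (2), let $F$ be a face of $M_1$ mapped into $C\cap D_J$. If $F$ is mapped into an inserted divisor, then the smallest face of $\wt X$ containing its image maps into $C\cap D_J$. So $\beta$ is tautological on $F$. Otherwise $F$ is mapped into $\wt C$ but not into $\bigcup G_i$. Then $C\cap D_J=C$, and $\beta|_F=b_\beta|_F$ is again tautological.
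\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Hironaka's theorem gives an algebraic tower $\pi:X\to\PP^n$ whose boundary is the preimage of $\{o\}\cup\operatorname{Sing}\cV$. We can choose it so that the closure $\ovl S$ of the rest of $\cV$ is smooth and transverse to all faces. Then $\Sigma_X=\Sigma$.

By Proposition \ref{dom}, there is a model $\phi:M\to X(\R)$ controlling the classes of the components of $\ovl S$. As in Lemma \ref{lift}, we make $\phi$ transverse to $\ovl S(\R)$ on each face. Then $S=\phi^{-1}(\ovl S(\R))$ is a disjoint union of submanifolds of positive codimension with tautological classes.

We now realize $M$ over $\Q$. Assume that one stage of $M$ has been identified with the real locus of an iterated blow-up of $\PP^n_\Q$, compatibly with the boundary and with $\cO(1)$. Assume also that this scheme and its faces are smooth near their real points. If the next center is a face, we blow up that face.

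Otherwise we remove from the face containing the center a hypersurface without real points, defined by a sum of squares, so that what remains is affine and smooth. Theorem \ref{approx} applies and gives a $\Q$-subscheme, smooth at its real points, whose real locus is close to the center. We blow up its closure. A marked diffeomorphism carries the center to this real locus and lifts to the blow-ups. This identifies the next stage.

In the end we have a morphism $\pi':X'\to\PP^n_\Q$ and an identification $M=X'(\R)$. One more application of Theorem \ref{approx} lets us assume that $S=S'(\R)$, where $S'\subset X'$ is closed and smooth at its real points.

Let $\Sigma'$ be the real locus of the union of the images in $\PP^n_\Q$ of all the centers of $X'$. It equals the image of the boundary of $M$. Indeed, a real point outside that image lifts, step by step, to a single real point lying on no center. Put $V'=\Sigma'\cup\pi'(S)$. Since $\pi'$ is an isomorphism over a Zariski neighborhood of $\PP^n(\R)\setminus\Sigma'$, the set $V'$ is the real locus of the union of $\pi'(S')$ and the images of the centers. This gives ii).

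The maps $p=\pi\circ\phi$ and $p'=\pi'$ send the complement of the boundary of $M$ diffeomorphically onto $\PP^n(\R)\setminus\Sigma$ and $\PP^n(\R)\setminus\Sigma'$. So $h=p'\circ p^{-1}$ satisfies i). The continuity at $o$ follows from b) and the compactness of $M$. Finally $\Sigma'$ is the union of the images of the free centers of $M$, so c) gives $\dim_o\Sigma'\le\dim_o\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{set}}

We may assume $V\ne\R^n$. We first reduce to the algebraic case. Let $f_1,\dots,f_k$ generate the ideal of $(V,0)$. By Theorem 3.2, the proof of Corollary 4.1 and Theorem 5.4 of \cite{BPR}, there is a homeomorphism $\theta$ of $(\C^n,0)$ that commutes with conjugation and sends each $f_i^{-1}(0)$ onto the zero set of a real polynomial.

We check that $\theta$ sends smooth points to smooth points. At a smooth point of the complexification, we may assume that $f_1,\dots,f_c$ have independent differentials and define it. Put $Y_i=\{f_1=\dots=f_i=0\}$. A complex hypersurface germ with the embedded topological type of a hyperplane is smooth \cite{AC,Le}. Applied to $\theta(Y_i)\subset\theta(Y_{i-1})$, this shows by induction that $\theta(Y_c)$ is smooth. So we may assume that $V=\cV(\R)$ as in Theorem \ref{gen}, with $\dim_o\Sigma\le1$. We keep the notation of its proof, so $\dim_o\Sigma'\le1$ too.

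We now compare the two links. Near the fiber of $M$ over $o$, put $r=|x|^2\circ p$ and $r'=|x|^2\circ p'$. On $X(\R)$ and on $X'(\R)$, choose regular functions that are locally positive units times $\prod u_j^2$. They descend to continuous semialgebraic functions on $\PP^n(\R)$ with zero sets $\Sigma$ and $\Sigma'$. Let $q$ and $q'$ be their pullbacks to $M$. For $0<\delta\ll\varepsilon\ll1$ put
$$W=\{r=\varepsilon,\ q\ge\delta\},\qquad W'=\{r'=\varepsilon,\ q'\ge\delta\}.$$

For $s\in[0,1]$ let $r_s=r^{1-s}r'^{\,s}$. Locally $\log r_s$ is a smooth function plus $\sum a_j(s)\log|u_j|$. The sum runs over the divisors in the fiber over $o$, and $a_j(s)>0$. Patching the vector fields $u_j\partial/\partial u_j$ gives a field tangent to $S$ and to the boundary. Near the fiber, the derivative of $\log r_s$ along this field is positive. So the levels $\{r_s=\varepsilon\}$ form a smooth compact family, transverse to the faces and to their intersections with $S$.

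Hence there is a diffeomorphism $\{r=\varepsilon\}\to\{r'=\varepsilon\}$ preserving $S$ and the $D_j$. We use it to view $q$ and $q'$ on the same level, and we repeat the argument with these two functions. This gives a diffeomorphism
$$(W,W\cap S)\longrightarrow(W',W'\cap S).$$
It is induced by an isotopy preserving $S$ and the boundary. Through $p$ and $p'$, both sides are compact Nash manifolds with boundary, with Nash submanifolds transverse to the boundary. By approximation the pairs are semialgebraically homeomorphic.

The set $\Sigma$ meets the sphere $|x|^2=\varepsilon$ in finitely many points. By Hardt's triviality theorem \cite{BCR}, this sphere and its intersection with $V$ are recovered from $(W,W\cap S)$ by attaching one cone for each of these points. For $n\ge3$, the bases of the cones are the connected components of $\partial W$. For $n=2$, they are the pairs of points of $\partial W$ adjacent to a zero of $q$. The same holds for $V'$ and $W'$.

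So the two embedded links are semialgebraically homeomorphic. By the local conic structure, some semialgebraic homeomorphism of $(\R^n,0)$ sends $V$ onto $V'$. Assertion ii) follows from Theorem \ref{gen}. \qed

\section{Proof of Theorem \ref{fun}}

By the proof of Proposition 5.3 of \cite{BPR}, a homeomorphism of $(\C^n,0)$ commuting with conjugation turns $g$ into a Nash function. It preserves the regular zeros. Indeed, the zero set stays smooth by \cite{AC,Le}, and the order of vanishing along it is a winding number. By Theorems 5.4 and 5.5 of \cite{BPR}, this Nash function is a unit times a polynomial in suitable Nash coordinates, and it is topologically equivalent to a constant multiple of that polynomial. We may therefore assume that $g$ is a real polynomial whose critical locus has dimension at most one at $0$.

Let $\wt g$ be a homogenization of $g$ of even degree $2k$. Put $G=\wt g/(x_0^2+\dots+x_n^2)^k$. We apply the construction of Theorem \ref{gen} to the scheme $\cV=\{\wt g=0\}$. Locally, $G\circ p$ is a unit times an equation of $S$ times a monomial $\prod u_j^{a_j}$ with constant exponents.

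Let $\zeta$ be the canonical section of $\cO(S'+\sum a_jD_j)$ on a smooth affine neighborhood of $M$ in $X'$. Then $\zeta/(G\circ p)$ extends to a continuous nowhere vanishing section on $M$. By the Stone--Weierstrass theorem it is close to an algebraic section $\eta$ defined over $\Q$. The function $G'=\zeta/\eta$ has the same sign as $G\circ p$ at every point of $M$. It belongs to $\Q(x_1,\dots,x_n)$ and is regular at the real points outside $\Sigma'$.

Let $w_1$ be the sum of the squares of generators of the ideal of denominators of $G'$. Let $w_2$ be a sum of squares in $\Q[x]$ with real zero set $\Sigma'\cap\R^n$. A positive multiple $P$ of $w_1w_2G'$ is a polynomial with integer coefficients. It vanishes on $\Sigma'$ and has the sign of $G'$ elsewhere. The isotopies of the previous part preserve the sign of $G\circ p$. So they give a semialgebraic homeomorphism of $(\R^n,0)$ carrying the sign of $g$ to the sign of $P$.

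It remains to match the values. We use two results from \cite[II.3 and III.1]{Sh}. First, a continuous semialgebraic function on a compact set is piecewise linear in some semialgebraic triangulation. Second, compact polyhedra with finitely many subpolyhedra that are semialgebraically homeomorphic are PL homeomorphic.

We may thus regard $g$ and $P$ as functions on the star of $0$ in one simplicial complex. They are linear on each simplex and have the same sign at each vertex. Multiply each vertex $v$ by $g(v)/P(v)>0$, or by $1$ if both values vanish, and extend linearly on each simplicial cone. This defines a germ of homeomorphism $h$ with $P\circ h=g$. \qed

\end{document}
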